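\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\begin{document}

\title{Bosonization rules in $1/2+1$ dimensions with an anharmonic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly a model of Dirac fermions on a half-line whose boundary chiral angle $\theta$ is an anharmonic quantum degree of freedom. The angle moves in the Toda potential $V=(\bar G/b^2)(e^{b\theta}-1-b\theta)$, and the solution holds for every $0<b<\sqrt2$. The harmonic model of Fuentes, Lopez, Fradkin and Moreno is the limit $b\to0$. Using a theorem of Chhaibi and Najnudel, we factorize the boundary path integral at any temperature. We derive bosonization rules in which, at zero temperature, the boundary factor of the Fermi operator is a complex power of the Jost function of a Dirac equation with a white noise potential. We show that the one-particle Green's function is determined by an explicit tridiagonal system of linear differential equations, which gives a convergent low energy expansion of the reflection amplitude. As an application, we compute the dynamical susceptibility of the boundary and the probability that a density wave is reflected inelastically.
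\end{abstract}

\maketitle

\section{Introduction}

Bosonization replaces a one-dimensional system of fermions by a scalar field~\cite{bos}. If the fermions are coupled to a localized quantum degree of freedom, the scalar field remains free in the bulk and the whole difficulty moves to the boundary. This happens for a barrier in a quantum wire~\cite{KF}, for a particle subject to Ohmic friction~\cite{CL} and for the rotor which models the core of a magnetic monopole~\cite{Pol}.

Fuentes, Lopez, Fradkin and Moreno (FLFM)~\cite{FLFM} derived the bosonization rules for the boundary condition $R=-e^{2i\theta}L$, with $\theta$ an arbitrary function of time. They found that the fermions induce a quadratic, nonlocal action for $\theta$, and that each Fermi operator acquires a factor which is exponential in $\theta$. The Green's function is an average of these factors. FLFM evaluated it after replacing the potential for $\theta$ by a parabola, which makes the average Gaussian. Their approach was later extended to backscattering and to bulk interactions~\cite{follow}. The correlation functions of rotors without a potential were studied recently in Ref.~\cite{LOT}.

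Much less is known when the boundary action is not quadratic. The cosine potential is integrable~\cite{bsg}, but closed expressions for bulk correlation functions are available only at the marginal point~\cite{marginal} and at the free fermion point~\cite{LLS}. At other couplings one has form factor series~\cite{LS}. A purely exponential potential gives boundary Liouville theory, whose structure constants are known~\cite{FB,RZ}, but this theory is conformal and does not pin $\theta$.

In this paper we go beyond the Gaussian approximation and solve a pinned, interacting boundary for a continuous range of couplings. The potential is
\begin{equation}
V(\theta)=\frac{\bar G}{b^2}\left(e^{b\theta}-1-b\theta\right)
=\frac{\bar G}{2}\theta^2+\frac{\bar Gb}{6}\theta^3+\cdots .
\label{eq:V}
\end{equation}
Its two parameters can match the quadratic and cubic terms of a generic well, and $b=0$ is the model solved by FLFM. As in their final formulas, the inertia of $\theta$ is neglected. Our main results are the bosonization rules (\ref{eq:ruleT}) and (\ref{eq:rule0}), which represent all the fermion correlation functions, and the closed equations (\ref{eq:lap})--(\ref{eq:nu}) for the one-particle Green's function. To our knowledge this model has not been solved before.

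Several of our tools come from random matrix theory. The essential input is a theorem of Chhaibi and Najnudel~\cite{CN}, proved again by Lambert and Najnudel~\cite{LN}, which expresses a free field on the circle through orthogonal polynomials with independent random coefficients. Diffusion limits of such polynomials were introduced in the study of the circular $\beta$-ensemble~\cite{KS}. Tridiagonal systems similar to ours were found for the one-component log-gas by Forrester and Rains~\cite{FR} and by Qu and Valk\'o~\cite{QV}. That gas corresponds formally to imaginary $b$, and we do not use those results.

In section~\ref{sec:model} we define the model. In section~\ref{sec:int} we factorize the path integral over $\theta$ at finite temperature. In section~\ref{sec:rules} we take the zero temperature limit of the resulting bosonization rules. In section~\ref{sec:green} we derive the equations for the Green's function, and in section~\ref{sec:low} we work out their consequences at low energy. The appendices contain the estimates which justify the limits, the existence and uniqueness proofs, and the coefficients of the expansion.

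\section{Fermions coupled to an anharmonic boundary}
\label{sec:model}

In this section we recall what we need from Ref.~\cite{FLFM} and define the interaction. Euclidean space-time is the half-cylinder $x_1\ge0$, and the time $x_2$ has period $T$, the inverse temperature. We map it to the unit disc by
\begin{equation}
z=e^{2\pi i\zeta/T},\qquad \zeta=x_2+ix_1 .
\end{equation}
Since the potential is confining, $\theta$ is a real variable with no winding. On $|z|=1$ we write
\begin{equation}
\theta=\theta_0+\theta_+(z)+\overline{\theta_+(z)},\qquad
\theta_+(z)=\sum_{n\ge1}\theta_nz^n .
\end{equation}
Let $R_0,L_0$ be the Fermi fields for the rigid wall $R=-L$. For fixed $\theta$, the rules of FLFM (their section V, with the continuation $\theta\to i\theta$ of their section VI) are
\begin{equation}
R=e^{i\theta_0+2i\theta_+(z)}R_0,\qquad
L=e^{-i\theta_0-2i\overline{\theta_+(z)}}L_0 .
\label{eq:FLFM}
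\end{equation}
The fields $R^\dagger$ and $L^\dagger$ carry the inverse factors. The fermion determinant (their section III) is
\begin{equation}
\frac{{\rm Det}(\theta)}{{\rm Det}(0)}=\exp\Big(-2\sum_{n\ge1}n|\theta_n|^2\Big).
\label{eq:det}
\end{equation}
We denote by $\av{\cdot}_0$ the Gaussian average with this weight, for which $\av{|\theta_n|^2}_0=1/2n$.

The operator $e^{b\theta}$ needs a multiplicative renormalization. We introduce the parameters
\begin{equation}
g=\frac{b^2}{2},\qquad m=\pi\bar G,\qquad p=\frac{\bar GT}{b^2}=\frac{mT}{2\pi g}.
\end{equation}
We evaluate $e^{b\theta}$ on the harmonic extension of $\theta$ at a distance $\epsilon$ from the boundary, multiply it by $(4\pi\lambda\epsilon)^g$, and let $\epsilon\to0$. Here $\lambda$ is an arbitrary scale, and the factor amounts to a shift of $\theta$ which does not depend on $T$. Up to a constant, $\int dx_2\,V$ becomes
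\begin{equation}
S_V=p\left[(\lambda T)^ge^{b\theta_0}\cM-b\theta_0\right],\qquad
\cM=\lim_{r\to1}(1-r^2)^g\int_0^{2\pi}\frac{d\phi}{2\pi}\,
e^{2b\,{\rm Re}\,\theta_+(re^{i\phi})} .
\label{eq:SV}
\end{equation}
The limit $\cM$ exists in probability and is nonzero precisely when $g<1$~\cite{Ber}. We assume $0<g<1$ from now on. The model is defined by the average
\begin{equation}
\av{F}=\frac{\int d\theta_0\,\av{Fe^{-S_V}}_0}{\int d\theta_0\,\av{e^{-S_V}}_0}.
\label{eq:av}
\end{equation}
Every fermion correlation function is the one for the rigid wall, multiplied by the average of the factors in Eq.~(\ref{eq:FLFM}).

\section{Integration over the boundary degree of freedom}
\label{sec:int}

We now look for variables in which the measure (\ref{eq:av}) is a product. First we trade $\theta_0$ for
\begin{equation}
Y=p(\lambda T)^ge^{b\theta_0}\cM .
\label{eq:Y}
\end{equation}
Then $e^{-S_V}d\theta_0$ is proportional to $\cM^{-p}\,Y^{p-1}e^{-Y}dY$. Hence $Y$ is an independent gamma variable, and the only effect of the potential on $\theta_+$ is the weight $\cM^{-p}$.

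This weight couples all the Fourier modes. To decouple it we use the Szeg\H{o} recursion~\cite{Simon}. Given numbers $\alpha_j$ with $|\alpha_j|<1$, define polynomials by $\Phi_0=\Phi_0^*=1$ and
\begin{equation}
\Phi_{j+1}=z\Phi_j-\bar\alpha_j\Phi_j^*,\qquad
\Phi_{j+1}^*=\Phi_j^*-\alpha_jz\Phi_j .
\label{eq:szego}
\end{equation}
In the disc, $\Phi_j^*$ has no zeros and $|\Phi_j|\le|\Phi_j^*|$. We use the branch of $\ln\Phi_j^*$ which vanishes at $z=0$, and all complex powers refer to this branch or to its conjugate. Let the $\alpha_j$ be independent, with densities
\begin{equation}
\frac{\beta_j}{\pi}\,(1-|\alpha_j|^2)^{\beta_j-1}\,d^2\alpha_j .
\label{eq:law}
\end{equation}

We need the following result (Ref.~\cite{CN}, Theorem 2.1 and Proposition 3.1; the almost sure form is in Ref.~\cite{LN}, Proposition 2, Theorem 2 and Corollary 3). {\it Let $0<g<1$ and $\beta_j=(j+1)/g$. Then, almost surely, $\ln\Phi_j^*$ converges locally uniformly in the disc to a limit $\ln\Phi^*_\infty$. The function
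\begin{equation}
\theta_+(z)=-b^{-1}\ln\Phi_\infty^*(z)
\label{eq:change}
\end{equation}
has the Gaussian law (\ref{eq:det}), and the variable $\cM$ built from it is almost surely equal to}
\begin{equation}
\cM=\prod_{j\ge0}\frac{1-g/(j+1)}{1-|\alpha_j|^2}.
\label{eq:M}
\end{equation}

The point is that $\cM^{-p}$ has the same form as the density (\ref{eq:law}). Let $\cM_J$ be the product of the first $J$ factors in Eq.~(\ref{eq:M}). For $q>0$,
\begin{equation}
\av{\cM_J^{-q}}_0=\prod_{n=1}^J\Big(1+\frac{qg}{n}\Big)^{-1}\Big(1-\frac gn\Big)^{-q}
\longrightarrow\Gamma(1+qg)\,\Gamma(1-g)^q ,
\label{eq:FB}
\end{equation}
which is the Fyodorov--Bouchaud formula~\cite{FB,CN}. The case $q=2p$ shows that $\cM_J^{-p}$ is bounded in $L^2$, so it converges to $\cM^{-p}$ in $L^1$. We may therefore include the weight one factor at a time. In the interacting theory the $\alpha_j$ are still independent and still have the densities (\ref{eq:law}), but now with
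\begin{equation}
\beta_j=\frac{j+1}{g}+p=\frac{T}{2\pi g}\,(\omega_{j+1}+m),\qquad \omega_j=\frac{2\pi j}{T}.
\label{eq:beta}
\end{equation}
Equations (\ref{eq:change}) and (\ref{eq:M}) remain valid because the new measure is absolutely continuous with respect to the old one. We use Eq.~(\ref{eq:beta}) from here on, and we set $\beta_{-1}=p$.

Inserting Eq.~(\ref{eq:change}) in Eq.~(\ref{eq:FLFM}) gives the bosonization rules at any temperature,
\begin{equation}
R=e^{i\theta_0}\,\Phi_\infty^*(z)^{-2i/b}\,R_0,\qquad
L=e^{-i\theta_0}\,\overline{\Phi_\infty^*(z)}^{\;2i/b}\,L_0 .
\label{eq:ruleT}
\end{equation}
Here $\theta_0$ is given by Eqs.~(\ref{eq:Y}) and (\ref{eq:M}). The variables $Y,\alpha_0,\alpha_1,\dots$ are independent and their distributions are explicit.

\section{Bosonization rules at zero temperature}
\label{sec:rules}

In this section we let $T\to\infty$ with $m$, $b$ and the points $\zeta$ fixed.

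We begin with the zero mode. Differentiating the logarithm of Eq.~(\ref{eq:FB}) at $q=p$, we find that $\ln\cM$ has mean $-g\psi(1+gp)-\ln\Gamma(1-g)$ and variance $g^2\psi'(1+gp)$, where $\psi$ is the digamma function. This variance tends to zero, and $Y/p\to1$. By Eq.~(\ref{eq:Y}), $b\theta_0$ converges in probability to $g\ln(m/2\pi\lambda)+\ln\Gamma(1-g)$. We choose $\lambda$ so that this constant vanishes. Another choice would only multiply the Fermi fields by constant phases.

Next we regard Eq.~(\ref{eq:szego}), at finitely many points $\zeta$, as a Markov chain in the frequency $\omega=\omega_j$. A step changes $\omega$ by $2\pi/T$. We have $\av{\alpha_j}=\av{\alpha_j^2}=0$ and
\begin{equation}
z-1=\frac{2\pi}{T}\,i\zeta+O(T^{-2}),\quad
\av{|\alpha_j|^2}=\frac{2\pi}{T}\,\frac{g}{\omega_j+m}+O(T^{-2}),\quad
\av{|\alpha_j|^4}=O(T^{-2}).
\end{equation}
Thus the drift and the covariance of the chain converge to those of the It\^o equations
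\begin{equation}
dP=i\zeta P\,d\omega-P^*d\bar Z,\qquad dP^*=-P\,dZ,\qquad P(0,\zeta)=P^*(0,\zeta)=1 .
\label{eq:dirac}
\end{equation}
The same complex Gaussian noise drives the equations at all points $\zeta$, and
\begin{equation}
dZ\,d\bar Z=\frac{g\,d\omega}{\omega+m},\qquad dZ\,dZ=0 .
\end{equation}
These linear equations have a unique solution. By the diffusion approximation theorem (Ref.~\cite{SV}, Theorem 11.2.3), $(\Phi_j,\Phi_j^*)$ converges in law to $(P,P^*)$ on bounded intervals of $\omega$. The limit satisfies $|P|\le|P^*|$, and a solution of a linear system cannot vanish, so $P^*\ne0$. Hence $\ln\Phi_j^*$ also converges in law, to the branch of $\ln P^*$ which is continuous in $\omega$.

To control the large frequencies we use two estimates, proved in Appendix~\ref{app:est}. For any imaginary $s$,
\begin{align}
\av{|\ln\Phi_\infty^*(z)-\ln\Phi_j^*(z)|^2}&\le\frac{C}{(1-|z|^2)\beta_{j-1}},
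\label{eq:tail}\\
\av{|\Phi_\infty^*(z)^{-s}|^2}&\le C\exp\frac{C}{(1-|z|^2)\,p}.
\label{eq:expmom}
\end{align}
Here and below $C$ may depend on $g$ and $s$, but not on $T$, $j$ or $z$. For large $T$, the product $(1-|z|^2)\beta_{j-1}$ is asymptotic to $2x_1(\omega_j+m)/g$.

Equation (\ref{eq:tail}) shows that the martingale $\ln P^*(\omega,\zeta)$ converges in $L^2$ as $\omega\to\infty$, and that this limit commutes with $T\to\infty$. Equation (\ref{eq:expmom}) and H\"older's inequality show that any product of the factors in Eq.~(\ref{eq:ruleT}) is uniformly integrable. Therefore all the fermion correlation functions at points $x_1>0$ have zero temperature limits, and these are given by
\begin{equation}
R=P^*(\infty,\zeta)^{-2i/b}\,R_0,\qquad
L=\overline{P^*(\infty,\zeta)}^{\;2i/b}\,L_0 .
\label{eq:rule0}
\end{equation}

Equation (\ref{eq:dirac}) is a one-dimensional Dirac equation in which $\omega$ is the coordinate and $\zeta$ is the spectral parameter, and $P^*(\infty,\zeta)$ is its Jost function. In the first Born approximation, $b\theta_+=\int_0^\infty e^{i\omega\zeta}dZ$. This is the Gaussian field of FLFM, with kernel $|\omega|+\pi\bar G$. The higher Born terms contain all the effects of the anharmonicity.

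\section{One-particle Green's function}
\label{sec:green}

We now carry out the average for two Fermi operators, at points $x$ and $y$ with images $z$ and $z'$ in the disc. Let
\begin{equation}
w=x_1+y_1-i(x_2-y_2),\qquad \Delta=x_1-y_1+i(x_2-y_2),
\end{equation}
so that $z\bar z'=e^{-2\pi w/T}$. (Our $w$ has the opposite sign to that of FLFM.)

The average of $e^{2i\theta_+(z)-2i\theta_+(z')}$ is holomorphic in $z$ and $z'$ and invariant under their common rotation, so it equals $1$. Thus $\av{RR^\dagger}$ and $\av{LL^\dagger}$ are not modified, and at zero temperature
\begin{equation}
S_F(x,y)=\frac1{2\pi}
\begin{pmatrix} W(w)/w & -1/\bar\Delta\\ 1/\Delta & -\overline{W(w)}/\bar w\end{pmatrix},
\qquad
W(w)=\lim_{T\to\infty}\av{\Phi_\infty^*(z)^{-s}\,\overline{\Phi_\infty^*(z')}^{\,-s}},
\label{eq:SF}
\end{equation}
with $s=2i/b$. It will be useful to let $s$ be an arbitrary imaginary number.

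By rotation invariance, the last average is a holomorphic function of $z\bar z'$ alone. By Eq.~(\ref{eq:expmom}) it is locally bounded in $w$, uniformly for large $T$. Hence $W$ is holomorphic for ${\rm Re}\,w>0$, and it is enough to compute it for $x=y$, where $w=2x_1$.

\subsection{Closed equations in position space}

The idea is to average over the $\alpha_j$ one at a time, starting from the highest frequency. Choose $J$ such that $J/T\to\infty$. By Eq.~(\ref{eq:tail}) we may replace $\Phi_\infty^*$ by $\Phi_J^*$. Set $A_J=1$ and $\xi_J=0$, and define for $j<J$ the Schur recursion
\begin{equation}
A_j=(1+\bar\alpha_j\xi_{j+1})A_{j+1},\qquad
\xi_j=z\,\frac{\alpha_j+\xi_{j+1}}{1+\bar\alpha_j\xi_{j+1}} .
\label{eq:schur}
\end{equation}
Then $|\xi_j|\le|z|$. By Eq.~(\ref{eq:szego}), the combination $A_j(\Phi_j^*-\xi_j\Phi_j)$ does not depend on $j$, so that
\begin{equation}
\Phi_J^*=A_0(1-\xi_0).
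\label{eq:A0}
\end{equation}
For $s'=\pm s$ we define the moments
\begin{equation}
\mu_n^{(j)}=\av{A_j^{-s}\bar A_j^{-s'}|\xi_j|^{2n}},\qquad n=0,1,2,\dots
\end{equation}
The choice $s'=-s$ is used only in Appendix~\ref{app:est}.

Multiplying all the $\alpha_j$ by one phase preserves their distribution, leaves $A_j$ unchanged and rotates $\xi_j$. Expanding $(1-\xi_0)^{-s}$ in powers of $\xi_0$, we obtain for $s'=s$
\begin{equation}
\av{|\Phi_J^*|^{-2s}}=\sum_{n\ge0}c_n^2\,\mu_n^{(0)},\qquad
c_n=\frac{s(s+1)\cdots(s+n-1)}{n!},
\label{eq:sum}
\end{equation}
with $c_0=1$. For imaginary $s$ we have $|c_n|^2=O(n^{-2})$ and $|\mu_n^{(j)}|\le1$. The series therefore converges uniformly in $T$.

To average over $\alpha=\alpha_j$, with $\xi=\xi_{j+1}$ fixed, we expand
\begin{equation}
\frac{(\alpha+\xi)^n}{(1+\bar\alpha\xi)^{n+s}}
=\xi^n+n\alpha\xi^{n-1}-(n+s)\bar\alpha\xi^{n+1}-n(n+s)|\alpha|^2\xi^n+\cdots
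\end{equation}
and multiply by the same expression with $\alpha,\xi,s$ replaced by $\bar\alpha,\bar\xi,s'$. The product is bounded for $|\alpha|<1$ and smooth for $|\alpha|\le1/2$, uniformly in $\xi$. Its Taylor expansion to third order therefore has a remainder $O(|\alpha|^4)$. The terms of odd order and those in $\alpha^2$ and $\bar\alpha^2$ average to zero. Since $\av{|\alpha|^2}=1/(\beta_j+1)$ and $\av{|\alpha|^4}\le2/\beta_j^2$, we find
\begin{align}
\mu_n^{(j)}&=|z|^{2n}\left[\mu_n^{(j+1)}+\beta_j^{-1}(\cL\mu^{(j+1)})_n+O(\beta_j^{-2})\right],
\label{eq:step}\\
(\cL\mu)_n&=(n+s)(n+s')\mu_{n+1}-n(2n+s+s')\mu_n+n^2\mu_{n-1}.
\label{eq:L}
\end{align}
The error term is at most $C_n\beta_j^{-2}\av{|A_{j+1}^{-s}\bar A_{j+1}^{-s'}|}$. In the rest of the main text $s'=s$, and this last average equals $1$.

Let $u_j=w(m+\omega_j)$ and $h=2\pi w/T$. Then $|z|^2=e^{-h}$ and $\beta_j=u_{j+1}/gh$, and Eq.~(\ref{eq:step}) is a difference scheme of step $h$ for the system
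\begin{equation}
\frac{d\mu_n}{du}=n\mu_n-\frac gu\left[(n+s)^2\mu_{n+1}-2n(n+s)\mu_n+n^2\mu_{n-1}\right].
\label{eq:mu}
\end{equation}
For each $n$, the linear interpolations of $\mu_n^{(j)}$ are bounded and uniformly Lipschitz in $u$. Hence every sequence $T\to\infty$ has a subsequence along which they converge locally uniformly, for all $n$, to a solution of Eq.~(\ref{eq:mu}).

The boundary condition also follows from Eq.~(\ref{eq:step}). For $n=1$ it gives $|\mu_1^{(j)}|\le|z|^2|\mu_1^{(j+1)}|+C/\beta_j$, and so $|\mu_1^{(j)}|\le C/[(1-|z|^2)\beta_j]$. Inserting this in the equation for $n=0$ and summing from $j$ to $J$, we get $|\mu_0^{(j)}-1|\le C/u_j$ for small $h$. The limit therefore satisfies
\begin{equation}
\sup_{n,u}|\mu_n(u)|<\infty,\qquad \lim_{u\to\infty}\mu_0(u)=1 .
\label{eq:bc}
\end{equation}
In Appendix~\ref{app:sys} we show that these conditions select a unique solution on every half-line $u\ge u_0>0$. Thus no subsequence is needed, and Eq.~(\ref{eq:sum}) gives
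\begin{equation}
W(w)=\sum_{n\ge0}c_n^2\,\mu_n(mw),\qquad w>0 .
\label{eq:W}
\end{equation}

\subsection{The reflection amplitude}

The result is simpler in frequency space. Write $\mu_n(u)=u\int_0^\infty e^{-uk}\nu_n(k)\,dk$. If $\nu_n(0)=\delta_{n0}$, an integration by parts gives
\begin{equation}
nu\,\mu_n-u\frac{d\mu_n}{du}=u\int_0^\infty e^{-uk}\,(k+n)\frac{d\nu_n}{dk}\,dk .
\end{equation}
We are led to the following form of the solution:
\begin{align}
\frac{W(w)}{w}&=\int_0^\infty d\omega\,e^{-\omega w}\,\cR(\omega/m),\qquad {\rm Re}\,w>0,
\label{eq:lap}\\
\cR(k)&=\sum_{n\ge0}c_n^2\,\nu_n(k),
\label{eq:R}\\
(k+n)\frac{d\nu_n}{dk}&=g\left[(n+s)^2\nu_{n+1}-2n(n+s)\nu_n+n^2\nu_{n-1}\right],\qquad \nu_n(0)=\delta_{n0}.
\label{eq:nu}
\end{align}
To justify it, we construct in Appendix~\ref{app:sys} a solution of Eq.~(\ref{eq:nu}) on $k\ge0$ which is polynomially bounded, uniformly in $n$. Its transform satisfies Eqs.~(\ref{eq:mu}) and (\ref{eq:bc}), so it is the function $\mu_n$ found above. This proves Eq.~(\ref{eq:lap}) for real $w$, and both sides are holomorphic for ${\rm Re}\,w>0$. Since the Laplace transform is injective, the polynomially bounded solution of Eq.~(\ref{eq:nu}) is unique.

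For the rigid wall $\cR=1$. Thus $\cR(\omega/m)$ is the amplitude for a fermion to be reflected as a single fermion, at the imaginary frequency $\omega$. We also show in Appendix~\ref{app:sys} that its Taylor series converges at least for $|k|<1/(1+4g)$.

The derivation treats $g$ and $s$ as independent parameters. It therefore also covers $N$ flavors coupled to the same angle, for which $g=b^2/2N$, $m=\pi\bar G/N$ and $s=2i/b$.

\section{Low energy behavior}
\label{sec:low}

Let us first recover the harmonic result. For $b\to0$ with $s=2i/b$, both $g$ and $gs$ vanish while $gs^2=-2$. In terms of $f_n=c_n^2\mu_n$, Eq.~(\ref{eq:mu}) reduces to $uf_n'=nuf_n+2f_{n-1}$. This is solved by $f_n=\ell^n/n!$ with $\ell=2e^u{\rm Ei}(-u)$. Hence $\ln W=2e^{mw}{\rm Ei}(-mw)$, which is the formula of FLFM.

For general $b$ it is convenient to define
\begin{equation}
m_*=\frac{m}{1+g},\qquad \kappa=\frac{\omega}{m_*},\qquad \delta=\frac{2b}{2+b^2}.
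\end{equation}
The coefficients computed in Appendix~\ref{app:coef} give, for $s=2i/b$,
\begin{equation}
\cR=1-2\kappa+(2+i\delta)\kappa^2-\frac{28+36i\delta-11\delta^2}{18}\,\kappa^3+O(\kappa^4).
\label{eq:Rexp}
\end{equation}
By Watson's lemma, for large $v=m_*w$ in any closed subsector of ${\rm Re}\,w>0$,
\begin{equation}
\ln W=-\frac2v+\frac{2(1+i\delta)}{v^2}-\frac{4+8i\delta-\frac{11}{3}\delta^2}{v^3}+O(v^{-4}).
\end{equation}
The coefficients are exact in $b$. The leading term has the harmonic form, with $\bar G$ replaced by $\bar G/(1+b^2/2)$. The next term already contains a phase which no harmonic potential can produce.

Inside the disc of convergence we may continue to real energy $E$ by setting $\kappa=-i\varepsilon$, with $\varepsilon=E/m_*$. Then
\begin{equation}
\ln\cR=i\left[2\varepsilon-\delta\,\varepsilon^2+\frac{11\delta^2-4}{18}\,\varepsilon^3\right]+O(\varepsilon^4).
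\end{equation}
To this order the reflection of a fermion is elastic. The term in $\varepsilon^2$ breaks the particle-hole symmetry of the harmonic model.

The same equations give the susceptibility $\chi(\omega)$ of the boundary at imaginary frequency, which is defined by
\begin{equation}
\av{|\theta_+(\zeta)|^2}=\int_0^\infty\frac{d\omega}{2\pi}\,\chi(\omega)\,e^{-2\omega x_1}.
\end{equation}
For $x=y$, $W$ is the characteristic function of $2b\,{\rm Re}\,\theta_+$. Equation (\ref{eq:dirac}) gives $\av{\theta_+}=\av{\theta_+^2}=0$, so that $W=1+2gs^2\av{|\theta_+|^2}+o(s^2)$. The bounds of Appendix~\ref{app:sys} are uniform for small $s$, and we can compare this expansion with Eq.~(\ref{eq:lap}). We obtain $\int_0^\omega\chi\,d\omega'=\pi\lim_{s\to0}(\cR-1)/gs^2$, and Appendix~\ref{app:coef} yields
\begin{equation}
\chi(\omega)=\frac{\pi}{m_*}\left[1-\kappa+\Big(1-\frac{\delta^2}{12}\Big)\kappa^2
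-\Big(1-\frac{\delta^2}{4}\Big)\kappa^3+O(\kappa^4)\right].
\label{eq:chi}
\end{equation}
As a check, the first four coefficients of $1-\omega\chi/\pi$ in powers of $\omega/m$ agree with those of the normalized structure function of the one-component log-gas~\cite{FJM}, under the formal substitution $\beta/2\to-g$.

By Eq.~(\ref{eq:FLFM}), the chiral bosons associated with $R$ and $L$ are shifted by $2\theta_+$ and $-2\bar\theta_+$. Their mixed propagator is therefore that of the rigid wall multiplied by $r=1-2\omega\chi/\pi$, which is the reflection amplitude of a density wave. At real energy, Eq.~(\ref{eq:chi}) gives
\begin{equation}
1-|r|^2=\frac{\delta^2}{3}\,\varepsilon^4+O(\varepsilon^6).
\end{equation}
This is the probability that one density quantum is reflected as several. It vanishes identically in the harmonic model.

\section{Conclusions}

We have extended the bosonization rules and the Green's function of FLFM from a harmonic boundary to the interacting potential (\ref{eq:V}), for all $0<b<\sqrt2$. The solution rests on the fact that the fermion determinant and the potential become products in the same set of variables. At any temperature, the Fermi operators are explicit functions of independent random variables. At zero temperature, the one-particle Green's function is determined at all distances and times by the linear system (\ref{eq:nu}).

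The potential (\ref{eq:V}) is not periodic, so our results do not describe tunneling between the minima of a cosine. An inertial term for $\theta$ would spoil the factorization. Finally, Eqs.~(\ref{eq:mu}) and (\ref{eq:nu}) determine $W$ close to the boundary as well, but we have not extracted its asymptotic form as $w\to0$.

\appendix

\section{Uniform estimates}
\label{app:est}

Throughout this appendix $\epsilon=1-|z|^2$. Since $\beta_i-\beta_{i-1}=1/g$, we have $\sum_{i\ge j}\beta_i^{-2}\le g/\beta_{j-1}$.

We first prove Eq.~(\ref{eq:tail}). Let $Q_i=z\Phi_i/\Phi_i^*$ and $e_i=\av{|Q_i|^2}\le1$. By Eq.~(\ref{eq:szego}),
\begin{equation}
\ln\Phi_{i+1}^*-\ln\Phi_i^*=\ln(1-\alpha_iQ_i),\qquad
1-\Big|\frac{Q_{i+1}}{z}\Big|^2=\frac{(1-|Q_i|^2)(1-|\alpha_i|^2)}{|1-\alpha_iQ_i|^2}.
\end{equation}
The increments on the left have zero conditional mean, so they are orthogonal. Expanding the logarithm shows that their mean squares are at most $\pi^2e_i/6\beta_i$.

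The average of $|1-\alpha_iQ_i|^{-2}$ over the phase of $\alpha_i$ is at least $1$. The second identity therefore gives $e_{i+1}\le|z|^2e_i+1/\beta_i$, that is, $\epsilon e_i\le e_i-e_{i+1}+1/\beta_i$. We divide by $\beta_i$ and sum by parts, using that $1/\beta_i$ decreases:
\begin{equation}
\epsilon\sum_{i\ge j}\frac{e_i}{\beta_i}\le\frac1{\beta_j}+\sum_{i\ge j}\frac1{\beta_i^2}\le\frac{2}{\beta_{j-1}} .
\end{equation}
This proves Eq.~(\ref{eq:tail}).

For Eq.~(\ref{eq:expmom}) we use Eq.~(\ref{eq:step}) with $s'=-s=\bar s$. The moments are then nonnegative and decrease with $n$, and the error term is at most $C_n\beta_j^{-2}\mu_0^{(j+1)}$. The cases $n=0$ and $n=1$ give
\begin{align}
\mu_0^{(j)}&\le(1+C\beta_j^{-2})\,\mu_0^{(j+1)}+C\beta_j^{-1}\mu_1^{(j+1)},\\
\mu_1^{(j)}&\le(1-\epsilon)\,\mu_1^{(j+1)}+C\beta_j^{-1}\mu_0^{(j+1)} .
\end{align}
Define $\Lambda_j=\mu_0^{(j)}+C\mu_1^{(j)}/(\epsilon\beta_j)$. Using $\beta_j^{-1}-\beta_{j+1}^{-1}\le1/(g\beta_j^2)$ and $\mu_1\le\mu_0$, we find
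\begin{equation}
\Lambda_j\le\Big(1+\frac{C'}{\epsilon\beta_j^2}\Big)\Lambda_{j+1},\qquad \Lambda_J=1 .
\end{equation}
Hence $\av{|A_0^{-s}|^2}\le\Lambda_0\le\exp(C'g/\epsilon p)$ for every $J$. Since $|(1-\xi_0)^{-s}|\le e^{\pi|s|/2}$, Eq.~(\ref{eq:expmom}) follows from Eq.~(\ref{eq:A0}) and Fatou's lemma.

\section{The tridiagonal systems}
\label{app:sys}

We write $s=i\sigma$ and begin with uniqueness for Eqs.~(\ref{eq:mu}) and (\ref{eq:bc}). Let $d_n$ be the difference of two solutions and let $v_n=|d_n|$. Almost everywhere,
\begin{equation}
-\frac{dv_n}{du}\le-nv_n+\frac gu\left[(n^2+\sigma^2)v_{n+1}-2n^2v_n+n^2v_{n-1}\right].
\label{eq:sub}
\end{equation}
Call $\bar v$ a supersolution if it satisfies the opposite inequality.

We use the following comparison principle. A bounded $v$ which obeys Eq.~(\ref{eq:sub}) for $u\le U$ lies below any nonnegative supersolution which dominates it at $u=U$. To see this, note that $(n+1)u^{-2g\sigma^2}$ is a supersolution. After adding a small multiple of it to $\bar v$, the desired inequality holds for all large $n$. The remaining finite system has nonnegative off-diagonal coefficients, so it preserves the inequality. The same argument applies to the rows $n\ge1$ alone, provided that $v_0\le\bar v_0$.

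Choose $u_1\ge u_0$ with $g\sigma^2/u_1\le1/2$. Let $H=\sup_{u\ge u_1}v_0$ and $K=\sup_{n,u}v_n$. On $[u_1,U]$, the functions
\begin{equation}
\bar v_0=H,\qquad \bar v_n=\frac{2gH}{u}+Ke^{(u-U)/2}\quad(n\ge1)
\end{equation}
form a supersolution of the rows $n\ge1$. Letting $U\to\infty$, we get $v_n\le2gH/u$ for $n\ge1$. The row $n=0$ and the condition $d_0(\infty)=0$ then give
\begin{equation}
H\le\int_{u_1}^\infty\frac{g\sigma^2}{u}\,\frac{2gH}{u}\,du\le gH .
\end{equation}
Since $g<1$, we have $H=0$, and so $d=0$ for $u\ge u_1$. Comparison with the zero supersolution extends this to $u\ge u_0$.

Next we construct the solution of Eq.~(\ref{eq:nu}). Inserting $\nu_n=\sum_l\nu_{n,l}k^l$ gives
\begin{equation}
l\,\nu_{n,l}+n(l+1)\,\nu_{n,l+1}=g\,(\cL\nu_{\cdot,l})_n ,\qquad \nu_{n,0}=\delta_{n0}.
\label{eq:rec}
\end{equation}
The rows $n\ge1$ determine $\nu_{n,l+1}$. The row $n=0$ then gives $\nu_{0,l+1}=gs^2\nu_{1,l+1}/(l+1)$. By induction, $\nu_{n,l}=0$ for $n>l$. Let $M_l=\max_n|\nu_{n,l}|$. For $1\le n\le l+1$,
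\begin{equation}
|\nu_{n,l+1}|\le\frac{l+g(2n+|s|)^2}{n(l+1)}\,M_l\le\left[1+4g+O(1/l)\right]M_l .
\end{equation}
Hence the series converge for $|k|<1/(1+4g)$, uniformly in $n$. Since $\sum|c_n|^2<\infty$, the series for $\cR$ converges there too.

To continue the solution beyond a point $k_0>0$ of this disc, we truncate the system by setting $\nu_{N+1}=0$. The moduli of the off-diagonal entries in row $n$ of $\cL$, added to the real part of the diagonal entry, give $|n+s|^2+n^2-2n^2=\sigma^2$. Therefore
\begin{equation}
\max_n|\nu_n(k)|\le(k/k_0)^{g\sigma^2}\sup_n|\nu_n(k_0)|,\qquad k\ge k_0,
\end{equation}
uniformly in $N$. The equations bound the derivative of each component. A diagonal subsequence thus converges, as $N\to\infty$, to a solution of the full system with the same bound.

\section{Taylor coefficients}
\label{app:coef}

Let $G_{n,l}=c_n^2\nu_{n,l}$, so that the coefficient of $k^l$ in $\cR$ is $\cR_l=\sum_{n\le l}G_{n,l}$. Equation (\ref{eq:rec}) becomes
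\begin{equation}
l\,G_{n,l}+n(l+1)G_{n,l+1}=g\left[(n+1)^2G_{n+1,l}-2n(n+s)G_{n,l}+(n-1+s)^2G_{n-1,l}\right],
\end{equation}
with $G_{-1,l}=0$ and $G_{n,0}=\delta_{n0}$. In particular, $G_{0,l}=gG_{1,l}/l$ for $l\ge1$. In terms of $a=gs^2$, $B=g(1+s)^2$ and $D=ga-1-2g-2gs$, the other coefficients up to third order are
\begin{gather}
G_{1,1}=a,\qquad G_{1,2}=\frac{aD}{2},\qquad G_{2,2}=\frac{aB}{4},\qquad
G_{1,3}=\frac a3\left[\Big(\frac{ga}{4}-1-g-gs\Big)D+gB\right],\nonumber\\
G_{2,3}=\frac{aB}{12}\,(ga-2-6g-4gs),\qquad G_{3,3}=\frac{aB}{36}\,g(2+s)^2 .
\end{gather}
With $\eta=gs/(1+g)$, $\tau=g/(1+g)^2$ and $\kappa=(1+g)k$, their sum is
\begin{equation}
\cR=1+a\kappa+\frac a4(a-2-2\eta)\kappa^2
+\frac a{36}\left[12-2\tau+24\eta-(6-10\tau+6\eta)a+a^2\right]\kappa^3+O(\kappa^4).
\end{equation}
For the fermion, $a=-2$, $\eta=i\delta$ and $\tau=\delta^2/2$, which gives Eq.~(\ref{eq:Rexp}).

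For the susceptibility we also need the fourth order, but only to leading order in $s$:
\begin{gather}
G_{1,4}\simeq-\frac a{12}(3+11g+17g^2+12g^3),\qquad
G_{2,4}\simeq\frac{ag}{48}(5+23g+36g^2),\nonumber\\
G_{3,4}\simeq-\frac{ag^2}{12}(1+4g),\qquad G_{4,4}\simeq\frac{ag^3}{16}.
\end{gather}
Together with $G_{0,4}$ these add up to $\cR_4\simeq-\frac a4(1+g)^4(1-\tau/2)$, and Eq.~(\ref{eq:chi}) follows.

\end{document}
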